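\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\td}{\,\mathrm{d}}

\begin{document}

\title{Rainflow damage of Gaussian loads with an arbitrary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine from the spectral measure $\mu$ of a Gaussian load $X$ its expected rainflow damage rate
\[
D_k=\lim_{T\to\infty}\frac1T\,\E\sum_i r_i^k,\qquad k>1,
\]
where the $r_i$ are the ranges of the rainflow cycles of $X$ on $[0,T]$. For every spectrum, $D_k$ equals $\sum_j 2^j\mu([2^j,2^{j+1}))^{k/2}$ up to factors depending only on $k$. Refined sums over fractional octave bands give $D_k$ to any prescribed relative accuracy, uniformly in $\mu$. The mean range of the largest cycles is found within a factor $4$ at every return period. As applications, we obtain an exact wide-band counterpart of the narrow-band formula, show that for $k\ne2$ no formula in finitely many spectral moments has bounded error, and characterize the Gaussian processes with stationary increments that have finite total persistence.
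\end{abstract}

\maketitle

\section{Introduction}

Let $X(t)$, $t\in\R$, be a centered Gaussian process with continuous paths, stationary increments and one-sided spectral measure $\mu\neq0$, so that
\[
\sigma^2(t):=Var(X(t)-X(0))=\int_{(0,\infty)}4\sin^2(\omega t/2)\,\mu(\mathrm d\omega).
\]
This includes the stationary processes with covariance $\int\cos(\omega t)\,\mu(\mathrm d\omega)$. We write $\lambda_a=\int\omega^a\mu(\mathrm d\omega)$ for the spectral moments.

The rainflow method \cite{ME,Ry87} decomposes a path into cycles. The Palmgren--Miner rule charges a damage $r^k$ for a cycle of range $r$, where $k>1$ is a material constant. The ranges $r_i$ of a function $f$ on an interval $I$ are encoded by its truncated variation
\[
\V_h(f,I)=\sup_{t_0<\dots<t_n\ \mathrm{in}\ I}\ \sum_{i=1}^n\big(|f(t_i)-f(t_{i-1})|-h\big)_+,\qquad h>0 .
\]
Indeed, the half cycles that span $[y,y+h]$ correspond to the crossings of this interval, and the number of crossings integrates over $y$ to $\V_h$; see \cite{Ry93a,BDK,Lo}. Hence $\sum_i(r_i-h)_+=\frac12\V_h(f,I)$, with residual half cycles weighted by $\frac12$, and the damage $\sum_ir_i^k$ equals
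\begin{equation}\label{dam}
\mathcal D_k(f,I)=\frac{k(k-1)}2\int_0^\infty h^{k-2}\,\V_h(f,I)\td h .
\end{equation}
We take \eqref{dam} as the definition for all continuous $f$. The quantities studied here are
\begin{equation}\label{rate}
\nu(h)=\lim_{T\to\infty}\frac{\E\V_h(X,[0,T])}{2T},\qquad
D_k=\lim_{T\to\infty}\frac{\E\mathcal D_k(X,[0,T])}{T}=k(k-1)\int_0^\infty h^{k-2}\nu(h)\td h .
\end{equation}
Both limits exist in $[0,\infty]$, by Lemma \ref{L1}.

Closed forms for $D_k$ are rare. If $\mu$ is a single spectral line, then $D_k$ is given by the narrow-band formula of Miles \cite{Mi},
\begin{equation}\label{nb}
D_k^{\mathrm{nb}}=\frac1{2\pi}\sqrt{\lambda_2/\lambda_0}\;(8\lambda_0)^{k/2}\,\Gamma(1+k/2).
\end{equation}
Rychlik \cite{Ry93b} proved that $D_k\le D_k^{\mathrm{nb}}$ for smooth stationary Gaussian loads, but this bound can be too large by an arbitrary factor. Cycle counts can also be computed for Markov loads \cite{FR} and for Brownian motion \cite{Pe}, and Picard \cite{Pi} found the asymptotics of the small cycles of fractional Brownian motion.

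Finding $D_k$ from a general wide-band spectrum is the basic open problem of spectral fatigue analysis; see the review \cite{DB}. Practice relies on formulas that combine a few spectral moments and are checked against simulations. The best known are those of Wirsching and Light \cite{WL}, Dirlik \cite{DB}, Lutes and Larsen \cite{LL}, and Benasciutti and Tovo \cite{BT}. There are also methods for spectra made of a few separated peaks \cite{SO,OG}. As far as we know, no formula has been shown to be correct for all spectra, even up to a constant factor.

In this paper we solve the problem up to constants by an explicit formula, and up to a factor $1+\varepsilon$ by a sum of terms that each involve finitely many band variances. No regularity of $\mu$ is needed. We do not obtain a closed form for $D_k$ at a fixed spectrum, and we have not optimized the constants that depend on $k$.

The method is to rank the cycles by size. We show that those of rank about $r$ per unit time depend on the spectrum mainly near the frequency $r$. To measure this we use a mean version of the $K$-functional of the couple $(L^\infty,BV)$, whose link with variation goes back to Bergh and Peetre \cite{BP}. We also use the adaptive dyadic partitions of Birman and Solomyak \cite{BS}. The idea of adding the narrow-band damages of separate bands appears, for two peaks, in \cite{SO}.

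The paper is organized as follows. Section \ref{s.main} states the general estimates. Section \ref{s.appl} applies them to very wide spectra, moment formulas, general damage laws and barcodes. Section \ref{s.lem} collects the lemmas, and Section \ref{s.proofs} gives the proofs.

\section{Main results}\label{s.main}

Throughout, $k>1$ is fixed, and $c,C$ are positive constants that depend only on $k$ unless stated otherwise. When several processes appear we write $\nu_X$, $D_k(X)$, and so on.

We first describe the whole distribution of ranges. For a return period $\tau>0$ put
\[
K(\tau)=\inf_{h>0}\{h+\tau\nu(h)\}.
\]
If we keep only the largest cycles, at a total rate of one per time $\tau$, then $K(\tau)$ is their mean range (cf. Lemma \ref{L3}). Let
\[
m(\tau)=\E\sup_{0\le t\le\tau}(X(t)-X(0)),\qquad
\Lambda(\tau)=\sup_{0<t\le\tau}\sigma(t)\sqrt{1+\ln(\tau/t)},\qquad M=m+\Lambda .
\]

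\begin{theo}\label{T1}
For every spectral measure and every $\tau>0$,
\[
\tfrac14M(\tau)\le K(\tau)\le4M(\tau).
\]
\end{theo}

\begin{remark}\label{R1}
The function $M$ can be read off from $\sigma$, and hence from $\mu$. Let $\ell_\tau(\varepsilon)=\tau^{-1}\int_0^\tau\I(\sigma(t)\le\varepsilon)\td t$ be the relative sojourn time of $\sigma$ below $\varepsilon$. Then, up to absolute constants,
\begin{equation}\label{ent}
M(\tau)\asymp\Lambda(\tau)+\int_0^\infty\sqrt{\ln(1/\ell_\tau(\varepsilon))}\td\varepsilon .
\end{equation}
This version of the Dudley--Fernique theorem is checked in the Appendix.
\end{remark}

Next we turn to the damage. Define the octave sum
\[
S_k=\sum_{j\in\Z}2^j\mu\big([2^j,2^{j+1})\big)^{k/2}.
\]
For integers $N,p\ge1$, let $G_{N,p}(v_0,\dots,v_{Np-1})$ be the damage rate of the line spectrum $\sum_{i=0}^{Np-1}v_i\delta_{2^{i/p}}$. This is a fixed function of $Np$ variables, which does not depend on the load. Let $\mu_i=\mu([2^{i/p},2^{(i+1)/p}))$ be the variances of the load in the $1/p$-octave bands, and set
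\[
\Delta_{N,p}=\frac1N\sum_{a\in\Z}2^a\,G_{N,p}(\mu_{ap},\mu_{ap+1},\dots,\mu_{ap+Np-1}).
\]
By \eqref{nb}, the first of these sums is $\Delta_{1,1}=(2\pi)^{-1}8^{k/2}\Gamma(1+k/2)\,S_k$.

\begin{theo}\label{T2}
i) For every spectral measure,
\[
cS_k\le D_k\le CS_k .
\]
The same holds with $\int_0^\infty\sigma^k(t)t^{-2}\td t$ in place of $S_k$.

ii) There is $\theta=\theta(k)>0$ such that, for every spectral measure with $S_k<\infty$ and all $N,p\ge1$,
\[
\left|\frac{\Delta_{N,p}}{D_k}-1\right|\le C\left(\frac1N+\frac1{p^{\theta}}\right).
\]
\end{theo}

\begin{remark}
Letting $N\to\infty$ in ii) shows that two loads with the same $1/p$-octave variances have the same damage up to a factor $1+O(p^{-\theta})$, however wide or irregular their spectra are. The function $G_{N,p}$ is not explicit for $Np>1$, but for a given accuracy one such function serves all loads.
\end{remark}

\section{Applications}\label{s.appl}

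\subsection{The wide-band limit}
Formula \eqref{nb} is exact when all the damage comes from one frequency. By Theorem \ref{T2}, the opposite extreme is a spectral density close to $\omega^{-1-2/k}$ over many octaves, since then all these octaves contribute comparably. Let $B$ be the fractional Brownian motion with spectral density $\omega^{-1-2/k}$; its Hurst index is $H=1/k$.

\begin{theo}\label{T3}
Let $g\ge0$ be a nonzero continuous function on $\R$ with compact support, and let $X_L$ have spectral density $f_L(\omega)=\omega^{-1-2/k}g^2(L^{-1}\ln\omega)$. Then, as $L\to\infty$,
\[
D_k(X_L)\sim\mathcal C_k\int_0^\infty\big(\omega f_L(\omega)\big)^{k/2}\td\omega,
\qquad \mathcal C_k=\big((1-H)K_B(1)\big)^k\in(0,\infty).
\]
Moreover, $\mathcal C_2=\pi/2$.
\end{theo}

Thus $D_2/\lambda_1$ equals $4/\pi$ for a single line and tends to $\pi/2$ in the wide-band limit.

\subsection{Formulas based on spectral moments}
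Let $\mathcal F=\mathcal F(\lambda_{a_1},\dots,\lambda_{a_n})$ be any positive function of $n$ spectral moments. Its error factor over $N$ octaves is
\[
\mathcal E_N(\mathcal F)=\sup_\mu\max\big(\mathcal F/D_k,\ D_k/\mathcal F\big),
\]
where $\mu$ runs over the nonzero finite measures on $[1,2^N)$.

\begin{korr}\label{C1}
For all $n$, $N$, all real $a_1,\dots,a_n$ and every $\mathcal F$,
\[
\mathcal E_N(\mathcal F)\ge c\Big(\frac N{n+1}\Big)^{|k-2|/4}.
\]
The order in $N$ is attained: $\mathcal F=N^{(2-k)/4}\lambda_{2/k}^{k/2}$ has $\mathcal E_N(\mathcal F)\le CN^{|k-2|/4}$.
\end{korr}

So for $k\neq2$ the formulas of \cite{WL,DB,LL,BT} all have unbounded error, and no recalibration can remove it. A multiple of the single-moment formula of \cite{LL} is nevertheless of optimal order. For $k=2$ we have $c\lambda_1\le D_2\le C\lambda_1$ for every spectrum.

\subsection{General damage laws}
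Suppose that a cycle of range $r$ causes the damage $\Phi(r)=\int_0^r(r-h)\Phi''(h)\td h$, where $\Phi''\ge0$ is locally integrable on $[0,\infty)$. This allows, for instance, an endurance limit. The damage rate is then $D_\Phi=\int_0^\infty\Phi''(h)\nu(h)\td h$. Put $\widetilde\Phi(r)=r\Phi'(r)-\Phi(r)$.

\begin{korr}\label{C2}
For every spectral measure,
\[
\int_0^\infty\widetilde\Phi\big(M(\tau)/8\big)\frac{\mathrm d\tau}{\tau^2}\le D_\Phi\le\int_0^\infty\widetilde\Phi\big(4M(\tau)\big)\frac{\mathrm d\tau}{\tau^2}.
\]
\end{korr}

\subsection{Total persistence}
Consider the barcode of the superlevel sets of a continuous function $f$ on $[0,1]$, with the infinite bar cut at $\min f$. The number of bars covering $[y,y+h]$ differs from half the number of crossings of that interval by at most $\frac12$; see \cite{Pe}. So the total $k$-persistence, which is the sum of the $k$-th powers of the bar lengths, is finite exactly when $\mathcal D_k(f,[0,1])$ is finite. Picard \cite{Pi} identified the critical exponent as the variation index of $f$. The next result also decides the critical case.

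\begin{korr}\label{C3}
The following are equivalent:
\begin{itemize}
\item[a)] $\mathcal D_k(X,[0,1])<\infty$ with positive probability;
\item[b)] $\int_0^1\sigma^k(t)t^{-2}\td t<\infty$;
\item[c)] $\sum_{j\ge1}2^j\mu([2^j,2^{j+1}))^{k/2}<\infty$;
\item[d)] $\mathcal D_k(X,[0,1])<\infty$ almost surely.
\end{itemize}
\end{korr}

For example, if $\sigma(t)\asymp t^{1/k}|\ln t|^{-\beta}$ near $0$, then the total $k$-persistence is finite if and only if $\beta>1/k$.

\section{Technical lemmas}\label{s.lem}

Let $R(t)$ be the oscillation of $X$ on $[0,t]$. For any continuous process $Y$ on $[0,T]$, not necessarily with stationary increments, put
\[
K^T_Y(\tau)=\inf_{h>0}\Big\{h+\frac\tau{2T}\,\E\V_h(Y,[0,T])\Big\}.
\]

\begin{lem}\label{L1}
The relations \eqref{rate} hold, and for all $h,T,\tau>0$ we have:

i) $\E\V_h(X,[0,T])\le2T\nu(h)\le\E\V_h(X,[0,T])+h$;

ii) $\E(R(\tau)-h)_+\le2\tau\nu(h)\le h+h\sum_{n\ge0}2^n\,\PP(R(2^{-n}\tau)>h)$;

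iii) $K^T_{Y\pm Z}\le K^T_Y+K^T_Z$, and $K_X^T(\tau)\le K_X(\tau)\le(1+\frac\tau{2T})K_X^T(\tau)$. In particular, $K_{Y\pm Z}\le K_Y+K_Z$ if all three processes have stationary increments.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{L1}.}
i) Since $(x+y-h)_+\le(x-h)_++(y-h)_++h$, for $a<b<d$ we have
\begin{equation}\label{cut}
0\le\V_h(f,[a,d])-\V_h(f,[a,b])-\V_h(f,[b,d])\le h .
\end{equation}
So the nondecreasing function $T\mapsto\E\V_h(X,[0,T])$ is superadditive, and it becomes subadditive when $h$ is added. This proves that $\nu(h)$ exists and satisfies i). The second relation in \eqref{rate} follows from the left inequality in i) and Fatou's lemma.

ii) The lower bound follows from i), because $\V_h(X,[0,\tau])\ge(R(\tau)-h)_+$. For the upper bound, start from $[0,\tau]$ and keep bisecting every interval on which the oscillation of $X$ exceeds $h$. By uniform continuity the procedure stops. On each final interval $\V_h$ vanishes. By \eqref{cut}, $\V_h(X,[0,\tau])$ is therefore at most $h$ times the number of dyadic subintervals with oscillation above $h$. Take expectations and use i).

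iii) The definition gives $\V_{h+h'}(Y\pm Z)\le\V_h(Y)+\V_{h'}(Z)$, which proves the first claim. The second follows from i), and the third by letting $T\to\infty$. \hfill$\Box$

\medskip
From now on we use the notation
\[
O_j=[2^j,2^{j+1}),\qquad s_j=\mu(O_j)^{1/2},\qquad x_j=2^{j/k}s_j,\qquad \eta=\tfrac12\min(1/k,\,1-1/k),
\]
so that $S_k=\sum_jx_j^k$. We also put
\[
\kappa(r)=r^{1/k}K(1/r),\qquad F(r)=rK(1/r)=\inf_{h>0}\{rh+\nu(h)\},\qquad r>0.
\]
Only increments matter, so we may assume that
\begin{equation}\label{rep}
X(t)=\int_{(0,\infty)}(\cos\omega t-1)\,W_1(\mathrm d\omega)+\int_{(0,\infty)}\sin\omega t\;W_2(\mathrm d\omega),
\end{equation}
where $W_1,W_2$ are independent Gaussian white noises with control measure $\mu$. A \emph{component} of $X$ is obtained by restricting these integrals to a set of frequencies.

The next lemma uses Theorem \ref{T1}, whose proof relies only on Lemma \ref{L1}.

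\begin{lem}\label{L2}
For all $n\in\Z$ and $r\in[2^n,2^{n+2}]$,
\[
\kappa(r)\le C\sum_{j\in\Z}2^{-\eta|j-n|}x_j .
\]
Moreover, every spectral measure with bounded $(x_j)$ is that of a process with continuous paths.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{L2}.}
Let $\sigma_j,m_j,\Lambda_j$ refer to the component with frequencies in $O_j$. Then $\sigma_j(t)\le2s_j\min(1,2^jt)$. Put $\tau=1/r$, $u=2^j\tau$ and $\psi(u)=\min(1,u)\sqrt{1+\ln_+u}$.

The function $v\mapsto v\sqrt{1+\ln(u/v)}$ increases on $(0,u]$, so $\Lambda_j(\tau)\le2s_j\psi(u)$. In the distance $\sigma_j(|t-t'|)$, the interval $[0,\tau]$ has diameter at most $2s_j\min(1,u)$, and it is covered by at most $1+2s_ju/\varepsilon$ balls of radius $\varepsilon$. Dudley's entropy bound \cite{AT} gives
\[
m_j(\tau)\le C\int_0^{2s_j\min(1,u)}\sqrt{\ln(1+2s_ju/\varepsilon)}\td\varepsilon\le Cs_j\psi(u).
\]
Since $\sigma\le\sum_j\sigma_j$, we have $\Lambda\le\sum_j\Lambda_j$. Also $m\le\sum_jm_j$: the octave components sum to $X$ in $L^2$ at any finite set of times, and $X$ is continuous. Finally, $\psi(u)\le Cu^{1/k}\min(u,1/u)^\eta$. By Theorem \ref{T1},
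\[
K(\tau)\le C\sum_js_j\psi(2^j\tau)\le C\tau^{1/k}\sum_j2^{-\eta|j-n|}x_j .
\]
The same bounds on $\sigma_j$ give $\sigma(\tau)\le C\tau^{1/k}\sup_jx_j$ for any spectral measure. The last claim then follows from Kolmogorov's criterion. \hfill$\Box$

\begin{lem}\label{L3}
Suppose that $(x_j)$ is bounded. Then $F$ is finite, concave and nondecreasing. Its right derivative $q$ satisfies $0\le q(r)\le K(1/r)$ and
\[
\nu(h)=\int_0^\infty(q(r)-h)_+\td r,\qquad K(\tau)=\tau\int_0^{1/\tau}q(r)\td r,\qquad D_k=\int_0^\infty q^k(r)\td r .
\]
\end{lem}

In other words, $q(r)$ is the range of the cycle of rank $r$ per unit time.

\medskip
\noindent\textbf{Proof of Lemma \ref{L3}.}
The function $F$ is an infimum of increasing affine functions, and $F(r)\le Cr^{1-1/k}\sup_jx_j$ by Lemma \ref{L2}. Hence $F$ is concave and nondecreasing, $F(r)=\int_0^rq$, and $q(r)\le F(r)/r$.

The same bound shows that $\inf_h\nu(h)=0$ and that $K(\tau)\to0$ as $\tau\to0$. Since $\nu$ is nonincreasing, the latter implies that $\nu$ is finite on $(0,\infty)$. It is also convex, because $\V_h$ is convex in $h$. So $\nu$ is the supremum of its tangent lines, and with $F(0)=0$,
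\[
\nu(h)=\sup_{r\ge0}\{F(r)-rh\}=\int_0^\infty(q(r)-h)_+\td r .
\]
Inserting this into \eqref{rate} gives the formula for $D_k$. \hfill$\Box$

\medskip
Put $d_n(X)=\int_{O_n}q_X^k(r)\td r$, so that $D_k(X)=\sum_nd_n(X)$.

\begin{lem}\label{L4}
Let $X$ and $Y$ satisfy the assumption of Lemma \ref{L3}. Suppose that $\kappa_X,\kappa_Y\le\alpha$ and $|\kappa_X-\kappa_Y|\le\varepsilon$ on $[2^n,2^{n+2}]$. Then
\[
d_n(X)\le\alpha^k,\qquad |d_n(X)-d_n(Y)|\le C\alpha^{k-1/2}\varepsilon^{1/2}.
\]
\end{lem}

\noindent\textbf{Proof of Lemma \ref{L4}.}
Let $r=2^n$ and $Q=\alpha r^{-1/k}$. On $[r,\infty)$ we have $q_X,q_Y\le Q$, which proves the first bound.

For the second we may assume that $0<\varepsilon\le\alpha$. Put $b=r\sqrt{\varepsilon/\alpha}\le r$, and for each of the two processes let $\bar q(\rho)=(F(\rho+b)-F(\rho))/b$. By concavity $q(\rho+b)\le\bar q(\rho)\le q(\rho)$, so
\[
\int_r^{2r}|q-\bar q|\le\int_r^{2r}\big(q(\rho)-q(\rho+b)\big)\td\rho\le bQ .
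\]
On $[r,4r]$ we have $|F_X-F_Y|\le4\varepsilon r^{1-1/k}$. Hence $|\bar q_X-\bar q_Y|\le8\varepsilon r^{1-1/k}/b$ on $[r,2r]$, and
\[
\int_r^{2r}|q_X-q_Y|\le2bQ+8\varepsilon r^{2-1/k}/b=10\,r^{1-1/k}\sqrt{\alpha\varepsilon}.
\]
It remains to use $|q_X^k-q_Y^k|\le kQ^{k-1}|q_X-q_Y|$. \hfill$\Box$

\section{Proofs}\label{s.proofs}

Below, $\mathcal N$ is a standard normal variable with density $\varphi$ and tail function $\Psi$. Since $R(t)\ge|X(t)-X(0)|$, Lemma \ref{L1} ii) gives
\begin{equation}\label{low}
\nu(h)\ge t^{-1}\,\E(\sigma(t)\mathcal N-h)_+,\qquad t,h>0 .
\end{equation}

\noindent\textbf{Proof of Theorem \ref{T1}.}

\underline{\it Upper bound.} We may assume that $M(\tau)<\infty$. Put $h=2M(\tau)$. The variable $R(2^{-n}\tau)$ is the supremum of the centered Gaussian family $X(t)-X(t')$, $t,t'\in[0,2^{-n}\tau]$. Its mean is at most $2m(\tau)$, and the variances in the family are at most $\Lambda^2(\tau)/(1+n\ln2)$. By the Borell--TIS inequality \cite{AT},
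\[
\PP(R(2^{-n}\tau)>h)\le e^{-2(1+n\ln2)}=e^{-2}4^{-n}.
\]
Lemma \ref{L1} ii) now gives $2\tau\nu(h)\le(1+2e^{-2})h\le2h$. Hence $K(\tau)\le2h=4M(\tau)$.

\underline{\it Lower bound.} By Lemma \ref{L1} ii), $h+\tau\nu(h)\ge h+\frac12(2m(\tau)-h)$ for all $h>0$. So $K(\tau)\ge m(\tau)$.

Next fix $t\le\tau$, define $z\ge0$ by $\Psi(z)=t/(2\tau)$, and put $\rho=\varphi(z)/\Psi(z)$. By \eqref{low},
\[
h+\tau\nu(h)\ge h+\frac\tau t\,\E\big[(\sigma(t)\mathcal N-h)\,\I(\mathcal N>z)\big]=\frac h2+\frac{\sigma(t)\rho}2 .
\]
We have $\rho\ge\max(z,\sqrt{2/\pi})$, and $1+\ln y\le y^2$ for $y\ge1$. Therefore
\[
1+\ln(\tau/t)=\frac{z^2}2+1+\ln\big(\rho\sqrt{\pi/2}\big)\le\frac{1+\pi}2\,\rho^2\le\frac94\rho^2 .
\]
Thus $3K(\tau)\ge\Lambda(\tau)$. Adding the two lower bounds gives $4K(\tau)\ge M(\tau)$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}

\underline{\it Lower bound in i).} Let $c_0=\E(\mathcal N-1)_+$. By \eqref{low}, $\nu(h)\ge c_0h/t$ whenever $\sigma(t)\ge h$. Every measurable set $A\subset(0,\infty)$ satisfies $\int_At^{-2}\td t\le1/\inf A$, so
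\[
\nu(h)\ge c_0h\int_0^\infty\I(\sigma(t)\ge h)\,\frac{\mathrm dt}{t^2}.
\]
Integrating this weighted sojourn time over the level, we get for $b\in(0,\infty]$
\begin{equation}\label{soj}
\int_0^bh^{k-2}\nu(h)\td h\ge\frac{c_0}k\int_0^\infty\min(\sigma(t),b)^k\,\frac{\mathrm dt}{t^2}.
\end{equation}
If $t\in[2^{-j},2^{1-j}]$ and $\omega\in O_j$, then $\omega t/2\in[\frac12,2]$. Hence $\sigma(t)\ge s_j/2$ for such $t$, and
\begin{equation}\label{oct}
\int_{2^{-j}}^{2^{1-j}}\sigma^k(t)\,\frac{\mathrm dt}{t^2}\ge2^{-k-1}x_j^k .
\end{equation}
It follows that $D_k\ge(k-1)c_0\int_0^\infty\sigma^k(t)t^{-2}\td t\ge cS_k$.

\underline{\it Upper bound in i).} From now on assume that $S_k<\infty$. Put
\[
z_n=\sum_j2^{-\eta|j-n|/2}x_j .
\]
By Young's convolution inequality,
\begin{equation}\label{young}
\sum_nz_n^k\le CS_k .
\end{equation}
Let $l\ge0$, and let $Y$ be a process whose coefficients satisfy $x_j(Y)\le x_j$ for all $j$ and $x_j(Y)=0$ for $|j-n|<l$. Then Lemma \ref{L2} gives
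\begin{equation}\label{far}
\kappa_Y\le C2^{-\eta l/2}z_n\qquad\text{on }[2^n,2^{n+2}].
\end{equation}
Take $Y=X$ and $l=0$. By Lemma \ref{L4}, $d_n(X)\le Cz_n^k$, and so $D_k\le CS_k$. Together with the lower bound, this proves both statements of i).

\underline{\it Localization in frequency.} For $a\in\Z$ let $J_a=\{a,\dots,a+N-1\}$, and let $X^a$ be the component of $X$ with frequencies in $[2^a,2^{a+N})$. We claim that
\begin{equation}\label{loc}
\Big|D_k(X)-\frac1N\sum_aD_k(X^a)\Big|\le\frac CN\,S_k .
\end{equation}
Each $n$ lies in exactly $N$ of the sets $J_a$. So the left side is at most
\begin{equation}\label{two}
\frac1N\sum_n\Big(\sum_{a:\,n\in J_a}|d_n(X)-d_n(X^a)|+\sum_{a:\,n\notin J_a}d_n(X^a)\Big).
\end{equation}
Suppose that $n\in J_a$, and let $l$ be the distance from $n$ to $\Z\setminus J_a$. By Lemma \ref{L1} iii) and \eqref{far}, on $[2^n,2^{n+2}]$ we have
\[
|\kappa_X-\kappa_{X^a}|\le\kappa_{X-X^a}\le C2^{-\eta l/2}z_n,\qquad \kappa_X,\ \kappa_{X^a}\le Cz_n .
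\]
Lemma \ref{L4} gives $|d_n(X)-d_n(X^a)|\le C2^{-\eta l/4}z_n^k$.

Suppose that $n\notin J_a$, and let $l$ be the distance from $n$ to $J_a$. Then \eqref{far} and Lemma \ref{L4} give $d_n(X^a)\le C2^{-\eta lk/2}z_n^k$.

For given $n$ and $l$, each of the two cases occurs for at most two values of $a$. Hence the bracket in \eqref{two} is at most $Cz_n^k$, and \eqref{loc} follows from \eqref{young}.

\underline{\it Rounding the frequencies.} For $\omega\in[2^{i/p},2^{(i+1)/p})$ put $\omega^*=2^{i/p}$. Define $X^*$ by replacing $\omega t$ with $\omega^*t$ in \eqref{rep}, keeping the same white noises. Its spectral measure is $\sum_i\mu_i\delta_{2^{i/p}}$, so it has the same coefficients $x_j$ as $X$. We claim that
\begin{equation}\label{round}
|D_k(X)-D_k(X^*)|\le Cp^{-\eta/20}S_k .
\end{equation}
The difference $X-X^*$ need not have stationary increments, so we compare the two processes on a finite interval. Fix $n$ and $\tau\in[2^{-n-2},2^{-n}]$. Let $l=\lceil\frac15\log_2p\rceil$ and $T=2^l\tau$. Write
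\[
X-X^*=Z+Y-Y^*,
\]
where $Y$ and $Y^*$ are the components of $X$ and $X^*$ in the octaves with $|j-n|>l$. By Lemma \ref{L1} iii), at the argument $\tau$,
\begin{equation}\label{split}
|K_X-K_{X^*}|\le2^{-l}(K_X+K_{X^*})+K_Y+K_{Y^*}+K_Z^T .
\end{equation}
By \eqref{far}, the terms on the right other than $K_Z^T$ add up to at most $C\tau^{1/k}2^{-\eta l/2}z_n$.

The process $Z$ is smooth. For $\omega\in O_j$ we have $0\le\omega-\omega^*\le2^{j+1}/p$, so for $t\in[0,T]$
\[
Var(Z'(t))=\sum_{|j-n|\le l}\int_{O_j}\big|\omega e^{\mathrm i\omega t}-\omega^*e^{\mathrm i\omega^*t}\big|^2\mu(\mathrm d\omega)
\le\Big(\sum_{|j-n|\le l}s_j\,\frac{2^{j+1}}p\,(1+2^{j+1}T)\Big)^2 .
\]
Since $\V_h(Z,[0,T])\le\int_0^T|Z'|$, letting $h\downarrow0$ gives $K_Z^T(\tau)\le\frac\tau2\sup_{t\le T}\E|Z'(t)|$. In the sum we have $2^j\tau\le2^l$ and $2^jT\le4^l$. Also $\sum_{|j-n|\le l}x_j\le2^lz_n$. Therefore
\[
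\tau^{-1/k}K_Z^T(\tau)\le\frac{C4^l}p\sum_{|j-n|\le l}(2^j\tau)^{1-1/k}x_j\le\frac{C2^{4l}}p\,z_n .
\]
With our choice of $l$, \eqref{split} yields $|\kappa_X-\kappa_{X^*}|\le Cp^{-\eta/10}z_n$ on $[2^n,2^{n+2}]$. By Lemma \ref{L4}, $|d_n(X)-d_n(X^*)|\le Cp^{-\eta/20}z_n^k$. Summing over $n$ proves \eqref{round}.

\underline{\it Proof of ii).} Multiplying all frequencies by $2^a$ multiplies the damage rate by $2^a$. Hence
\[
\Delta_{N,p}=\frac1N\sum_aD_k\big((X^*)^a\big).
\]
Apply \eqref{loc} to $X^*$, add \eqref{round}, and use $S_k\le CD_k$. This proves ii) with $\theta=\eta/20$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
Here the constants may also depend on $g$.

\underline{\it Rescaling.} If $Y(t)=r^HX(t/r)$, then $\nu_Y(h)=r^{H-1}\nu_X(r^{-H}h)$. Hence
\begin{equation}\label{scal}
F_Y(\rho)=r^{H-1}F_X(r\rho),\qquad q_Y(1)=r^Hq_X(r).
\end{equation}
By self-similarity this gives $F_B(\rho)=K_B(1)\rho^{1-H}$. The number $K_B(1)$ is finite by Lemma \ref{L2} and positive by Theorem \ref{T1}.

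For $y\in\R$ let $Y_{L,y}(t)=r^HX_L(t/r)$ with $r=e^{Ly}$. This process has spectral density $\omega^{-1-2H}g^2(y+L^{-1}\ln\omega)$. By Lemma \ref{L3} and \eqref{scal},
\begin{equation}\label{int}
D_k(X_L)=\int_0^\infty\big(r^Hq_{X_L}(r)\big)^k\,\frac{\mathrm dr}r=L\int_\R q^k_{Y_{L,y}}(1)\td y .
\end{equation}

\underline{\it The local limit.} Build $Y_{L,y}$ and $B$ from the same white noises. Then $Z=Y_{L,y}-g(y)B$ has stationary increments, and
\[
x_j(Z)\le\sup_{\omega\in O_j}\big|g(y+L^{-1}\ln\omega)-g(y)\big| .
\]
These numbers are uniformly bounded, and each tends to $0$ as $L\to\infty$. By Lemma \ref{L2}, $K_Z\to0$ pointwise. By Lemma \ref{L1} iii), $F_{Y_{L,y}}\to g(y)F_B$ pointwise. The functions are concave and the limit is differentiable, so
\[
q_{Y_{L,y}}(1)\to(1-H)K_B(1)\,g(y).
\]

\underline{\it Domination.} Let $g$ vanish outside $[-A,A]$, and let $L\ge1$. The coefficients $x_j(Y_{L,y})$ are at most $\max g$, and they vanish unless $(|j|+1)\ln2\ge|y|-A$. Lemmas \ref{L2} and \ref{L3} give
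\[
q_{Y_{L,y}}(1)\le K_{Y_{L,y}}(1)\le Ce^{-\eta|y|}.
\]
By dominated convergence in \eqref{int}, $D_k(X_L)\sim\mathcal C_kL\int_\R g^k$. This is the claim, since $L\int_\R g^k=\int_0^\infty(\omega f_L(\omega))^{k/2}\td\omega$.

\underline{\it The case $k=2$.} Now $B$ is a Brownian motion with $\sigma^2(t)=\pi t$. It moves between neighbouring points of a grid $y+h\Z$ after a mean time $h^2/\pi$. Integrating the crossing counts over $y\in[0,h)$ gives $2\nu_B(h)=\pi/h$. Hence $K_B(1)=\sqrt{2\pi}$ and $\mathcal C_2=\pi/2$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{C1}.}
For $u\in[0,\infty)^N$ let $\mu_u=\sum_{j=0}^{N-1}u_j2^{-2j/k}\delta_{2^j}$. Its octave sum is $S_k(u)=\sum_ju_j^{k/2}$. For $\mathbf 1=(1,\dots,1)$ we have $S_k(\mathbf 1)=N$.

Consider the vectors $u\ge0$ with $\sum_ju_j=N$ for which $\mu_u$ has the same moments $\lambda_{a_1},\dots,\lambda_{a_n}$ as $\mu_{\mathbf 1}$. They form a nonempty polytope, cut out of the orthant by $n+1$ linear equations. A vertex $u$ of this polytope has at most $n+1$ nonzero coordinates. By Jensen's inequality,
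\[
\frac{S_k(u)}{S_k(\mathbf 1)}\ge\Big(\frac N{n+1}\Big)^{k/2-1}\quad\text{if }k\ge2,
\]
and the reverse inequality holds if $k\le2$. By Theorem \ref{T2} i), the two damage rates differ by a factor at least $c(N/(n+1))^{|k-2|/2}$. The formula $\mathcal F$ takes the same value at both spectra, so at one of them it errs by at least the square root of this factor.

For the second claim, let $\mu$ be any nonzero finite measure on $[1,2^N)$. Then $\sum_jx_j^2\le\lambda_{2/k}\le4\sum_jx_j^2$, and $S_k/(\sum_jx_j^2)^{k/2}$ lies between $1$ and $N^{1-k/2}$. Apply Theorem \ref{T2} i) again. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{C2}.}
If $K(\tau)>2h$, then $\nu(h)>h/\tau$. If $K(\tau)<h$, then $\tau\nu(h')<h$ for some $h'<h$, and so $\nu(h)<h/\tau$. Since $K$ is nondecreasing, it follows that
\[
h\int_0^\infty\I(K(\tau)>2h)\,\frac{\mathrm d\tau}{\tau^2}\le\nu(h)\le h\int_0^\infty\I(K(\tau)\ge h)\,\frac{\mathrm d\tau}{\tau^2}.
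\]
Integrate against $\Phi''(h)\td h$, note that $\int_0^rh\Phi''(h)\td h=\widetilde\Phi(r)$, and apply Theorem \ref{T1}. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{C3}.}
The functional $\mathcal D_k(\cdot,[0,1])$ on $C[0,1]$ is convex, even, lower semicontinuous and homogeneous of degree $k$. So its $k$-th root is a measurable seminorm with values in $[0,\infty]$. Such a seminorm of a Gaussian vector is either almost surely infinite or has finite moments of all orders \cite{Fe}.

Assume a). Then $\E\mathcal D_k(X,[0,1])<\infty$. By Lemma \ref{L1} i) with $T=1$, the left side of \eqref{soj} is finite for every finite $b$. Taking $b=\max_{[0,1]}\sigma$ gives b). Next, b) implies c) by \eqref{oct}.

Assume c), and let $X^+$ be the component of $X$ with frequencies in $[2,\infty)$. By Lemma \ref{L1} i) and Theorem \ref{T2} i), $\E\mathcal D_k(X^+,[0,1])\le D_k(X^+)<\infty$. The process $X-X^+$ is smooth, so its truncated variation is bounded in $h$ and vanishes for large $h$. Its damage is therefore finite. The triangle inequality gives d), and d) clearly implies a). \hfill$\Box$

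\section{Appendix}

\noindent\textbf{Proof of \eqref{ent}.}
Let $U(t,\varepsilon)=\{t':\sigma(|t-t'|)\le\varepsilon\}$. The majorizing measure theorem \cite{Fe,Ta} states that, up to absolute constants,
\[
m(\tau)\asymp\inf_\pi\sup_{t\in[0,\tau]}\int_0^\infty\sqrt{\ln\big(1/\pi(U(t,\varepsilon))\big)}\td\varepsilon,
\]
where $\pi$ runs over the probability measures on $[0,\tau]$. Denote the integral in \eqref{ent} by $\mathcal I$. Since $\sigma\le\Lambda(\tau)$ on $[0,\tau]$, its integrand vanishes for $\varepsilon\ge\Lambda(\tau)$. In this proof $C$ is an absolute constant.

Let $\pi$ be the uniform law on $[0,2\tau]$. For $t\in[0,2\tau]$ we have $\pi(U(t,\varepsilon))\ge\ell_\tau(\varepsilon)/2$, and $\pi(U(t,\varepsilon))=1$ if $\varepsilon\ge2\Lambda(\tau)$. Hence $m(\tau)\le m(2\tau)\le C(\mathcal I+\Lambda(\tau))$.

Conversely, let $\pi$ be any probability measure on $[0,\tau]$. The average of $\pi(U(t,\varepsilon))$ over $t\in[0,\tau]$ is at most $2\ell_\tau(\varepsilon)$. So $\pi(U(t,\varepsilon))\le4\ell_\tau(\varepsilon)$ for at least half of these $t$, and
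\[
\frac1\tau\int_0^\tau\sqrt{\ln\big(1/\pi(U(t,\varepsilon))\big)}\td t\ge\frac12\Big(\sqrt{\ln(1/\ell_\tau(\varepsilon))}-\sqrt{\ln4}\Big).
\]
Integrating over $\varepsilon\le\Lambda(\tau)$ gives $\mathcal I\le C(m(\tau)+\Lambda(\tau))$. \hfill$\Box$

\end{document}
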